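\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Ahat}{\widehat{\mathbf{A}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\Tr}{Tr}
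\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cs}{cs}

\title{An extension theorem for traces on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traces on the smooth convolution algebra of a Hausdorff Lie groupoid that acts with discrete stabilizers on a principal bundle. We prove that for every trace supported on the units, in particular for every invariant distribution, the pairing with K-theory extends to the reduced $C^*$-algebra. For an \'etale groupoid the entire Chern character, with values in unreduced Haefliger cohomology, extends in the same way. Examples include foliations, Lie group actions and normal crossing divisors. As an application, positive scalar curvature forces the top $\Ahat$ form of such a groupoid to be exact in the Lie algebroid complex.
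\end{abstract}

\section{Introduction}
Let $D$ be a Dirac operator on a closed even-dimensional manifold $M$. Its index is a K-theory class both for the smoothing operators on $M$ and for the compact operators on $L^2(M)$. The first algebra has a trace given by an integral over $M$, and this leads to local formulas. The second is a $C^*$-algebra, where a spectral gap suffices to make the index vanish. The two K-groups are isomorphic, so the two kinds of information can be combined. The theorem of Lichnerowicz on positive scalar curvature is the basic example.

Now let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$, and let $D$ be an $A$-Dirac operator. There is an index $\ind(D)$ in the K-theory of the smooth convolution algebra $\Psi^{-\infty}(G)$. The $C^*$-algebraic index $\Ind(D)$ is its image under the map
\[ \iota\colon K_0(\Psi^{-\infty}(G))\rightarrow K_0(C^*_r(G)), \]
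which in general is not an isomorphism. Local formulas are statements about $\ind(D)$, whereas spectral information controls only $\Ind(D)$.

Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite{HLLS} proved a fixed-point formula for the pairing of $\ind(D)$ with a trace $\tau$ given by an invariant distribution on $M$. Allowing distributions is essential for their main example, a principal value integral. To draw geometric conclusions from such a formula, one needs to know that $\pair{\tau}{\ind(D)}$ depends only on $\Ind(D)$. If $\tau$ is a positive measure this is classical, since $\tau$ is then a semifinite trace on $C^*_r(G)$ (cf.\ \cite{ConnesBook}). A distribution, however, can only be evaluated on kernels that are differentiable across the orbits. As soon as $G$ expands the transverse directions, resolvents in $C^*_r(G)$ can fail to be differentiable (Example \ref{ex:nonsmooth}).

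We solve this problem for all traces at once. Let $\Lambda$ be the density bundle of $A$. Define $H_0(G)$ to be the quotient of $\Gamma_c(\Lambda)$ by the restrictions to $M$ of commutators in $\Psi^{-\infty}(G)$; no closure is taken. Restriction to $M$ is a trace
\[ \Tr\colon \Psi^{-\infty}(G)\rightarrow H_0(G), \]
and the traces of \cite{HLLS} are the continuous linear functionals on $H_0(G)$.

We say that $G$ satisfies the \emph{Ado condition} if it acts, with discrete stabilizers, on a principal bundle over $M$ with a Lie structure group. For this it is enough that $G$ have a representation in which the isotropy Lie algebras act faithfully. The condition holds for foliation groupoids, for transitive groupoids, for action groupoids of arbitrary Lie groups, and for the groupoids of normal crossing divisors used in \cite{HLLS}. Our main result is the following.

\begin{theorem}\label{t:mainintro}
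Let $G$ be a Hausdorff Lie groupoid satisfying the Ado condition. There is a homomorphism
\[ \Tr_*\colon K_0(C^*_r(G))\rightarrow H_0(G) \]
such that $\Tr_*(\iota(x))=\Tr(x)$ for all $x\in K_0(\Psi^{-\infty}(G))$. In particular, for every trace $\tau$ that factors through restriction to $M$, there is a homomorphism $\tau_*\colon K_0(C^*_r(G))\rightarrow\bC$ with $\tau_*(\iota(x))=\pair{\tau}{x}$.
\end{theorem}

There is no hypothesis on the order of $\tau$, or even on its continuity. Nor is there any hypothesis on the transverse dynamics, or on growth or amenability. We deduce the theorem from a statement about higher Chern characters, which for \'etale groupoids reads as follows.

\begin{theorem}\label{t:etaleintro}
Let $G\rightrightarrows M$ be a Hausdorff \'etale Lie groupoid. The Chern character from $K_0(C_c^\infty(G))$ to the unreduced Haefliger cohomology $H^{\mathrm{ev}}_c(M/G)$ factors through $K_0(C^*_r(G))$. Hence every closed invariant current, of any order, defines a map on $K_0(C^*_r(G))$ extending the pairing with its cyclic cocycle.
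\end{theorem}

Because no closures are taken, these results produce smooth solutions of cohomological equations. The next theorem is an instance. Here $\d_A$ is the Lie algebroid differential, and the characteristic forms are the Lie algebroid versions of those in \cite{BGV}.

\begin{theorem}\label{t:vanishingintro}
Let $G$ be a source-connected Hausdorff Lie groupoid over a closed manifold, satisfying the Ado condition, with oriented metrised Lie algebroid $A$ of even rank $n$. Let $D$ be the $A$-Dirac operator of a Clifford module $E$. If $\Ind(D)=0$, then
\[ \big(\Ahat(A)\,\mathbf{ch}(E/S)\big)_{[n]}=\d_A\beta \]
for a smooth section $\beta$ of $\wedge^{n-1}A^*_\bC$. In particular $\Ahat(A)_{[n]}$ is $\d_A$-exact if $A$ is spin and has positive scalar curvature.
\end{theorem}

The proof of Theorems \ref{t:mainintro} and \ref{t:etaleintro} has an analytic part and an algebraic part. After a Morita equivalence, $G$ acts on $TM$ and on all jet bundles. If the action on $TM$ is triangular with unitary diagonal blocks, then so is the action on jets. We show that in this case the holomorphic functional calculus preserves smoothness. To reach the triangular case we pass to the bundle of complex flags, and then to the bundles of metrics on the tautological lines. Both passages can be carried out on compactly supported smooth kernels, where their effect on the Chern character is computed exactly.

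The closest earlier work is Connes' article \cite{ConnesTFC} on the transverse fundamental class. He showed that this class of a foliation, and its products with Gelfand--Fuchs classes and with Chern classes of equivariant bundles, define maps on the K-theory of the foliation $C^*$-algebra. He also computed these maps on geometric cycles. The idea of making the holonomy triangular (`almost isometric') by passing to a bundle of metrics is his, as is the use of triangular representations to control the spectrum. His estimates are adapted to currents of order zero, and his reduction uses the dual Dirac element in KK-theory. We use jets in place of the former and an algebraic construction in place of the latter. This gives (i) currents of arbitrary order, and indeed a Chern character with values in unreduced cohomology; (ii) agreement on all of $K_0(\Psi^{-\infty}(G))$, not only on geometric cycles; (iii) groupoids with singular orbits and continuous isotropy.

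For foliations, the Chern character in Haefliger cohomology was defined on the smooth algebra by Benameur and Heitsch \cite{BH1}. In \cite{BH2} they extended it to super-exponentially decaying kernels and to transversely smooth index bundles. Vanishing theorems in \emph{reduced} Haefliger cohomology for foliations of positive scalar curvature are given in \cite{HL,BH3} using superconnections; see also Zhang \cite{Zhang}. Antonini, Azzali and Skandalis \cite{AAS} have recently treated transverse measures and the Godbillon--Vey invariant within KK-theory.

We do not know whether Theorem \ref{t:mainintro} holds without the Ado condition. Nor do we treat the cocycles of \cite{PPT} that come from groupoid cohomology in positive degree. An extension theorem for all of those would imply rational injectivity of the reduced assembly map for torsion-free groups, to which a counterexample has been announced \cite{OpenAI}.

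The article is organized as follows. In Section \ref{s:developments} we show that a groupoid with the Ado condition is equivalent to one that is locally an action groupoid, and we set up differential forms on such groupoids. Section \ref{s:chern} recalls the Chern character. Section \ref{s:triangular} treats the triangular case, and Section \ref{s:reductions} contains the two algebraic reductions. Theorems \ref{t:mainintro} and \ref{t:etaleintro} are proved in Section \ref{s:proof}. In Section \ref{s:equivariant} we apply them to the equivariant trace pairing. Section \ref{s:examples} contains examples and the proof of Theorem \ref{t:vanishingintro}.

\bigskip

\noindent\textbf{Notation}. Manifolds and Lie groupoids are Hausdorff and second countable. Unit spaces may be non-compact unless we say otherwise. The source and range maps are $s,r$, with fibers $G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$. The anchor is $\rho$. Differential forms are complex-valued and commutators are graded. Classes in $K_0$ of a non-unital algebra are written $[e]-[p]$, where $e$ is an idempotent matrix over the unitization and $p$ is its scalar part.

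\section{Developments of Lie groupoids}\label{s:developments}
In this section we use the Ado condition to replace $G$ by an equivalent groupoid that acts on the jets of its unit space. We then describe the algebra of differential forms of such a groupoid.

\subsection{Background on convolution algebras}
The algebra $\Psi^{-\infty}(G)$ is the space of smooth compactly supported sections of $r^*\Lambda^{1/2}\otimes s^*\Lambda^{1/2}$ under convolution. It has a regular representation $\lambda_x$ on $L^2(G_x)$ for each $x\in M$, and $C^*_r(G)$ is its completion in the norm $\|a\|_r=\sup_x\|\lambda_x(a)\|$.

A section $f\in\Gamma_c(r^*\Lambda\otimes s^*\Lambda)$ has fiber integrals $r_*f,s_*f\in\Gamma_c(\Lambda)$. Every such $f$ has the form $f(g)=a(g)b(g^{-1})$ with $a,b\in\Psi^{-\infty}(G)$, and then $[a,b]|_M=r_*f-s_*f$. Thus
\[ H_0(G)=\Gamma_c(\Lambda)/\N(G),\qquad \N(G)=(r_*-s_*)\,\Gamma_c(r^*\Lambda\otimes s^*\Lambda). \]
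Note that $M$ is closed in $G$ because $G$ is Hausdorff, so restriction to $M$ preserves compact supports.

For a surjective submersion $F\colon M'\rightarrow M$, the pullback groupoid is $F^*G=M'\times_MG\times_MM'\rightrightarrows M'$.

\begin{lemma}\label{l:pullback}
There is a homomorphism $\Phi\colon\Psi^{-\infty}(G)\rightarrow\Psi^{-\infty}(F^*G)$ that extends to the reduced $C^*$-algebras, and a linear map $F_*\colon H_0(F^*G)\rightarrow H_0(G)$, such that $F_*\circ\Tr\circ\,\Phi=\Tr$.
\end{lemma}
\begin{proof}
Choose a smooth real half-density $\xi$ along the fibers of $F$, such that $F$ is proper on its support and $\xi^2$ has integral $1$ over each fiber. Set
\[ \Phi(a)(y',g,y)=\xi(y')a(g)\xi(y). \]
Then $\lambda_y(\Phi(a))=V\lambda_{F(y)}(a)V^*$, where $V$ is the isometry given by multiplication by $\xi$. Hence $\Phi$ is an isometric $*$-homomorphism.

The density bundle of the Lie algebroid of $F^*G$ is the product of $F^*\Lambda$ with the densities along the fibers of $F$. Let $F_*$ be integration over these fibers. Together with integration over the fibers of $F^*G\rightarrow G$, it intertwines the maps $r_*$, and also the maps $s_*$. So it descends to $H_0$. Finally $F_*(\Phi(a)|_{M'})=a|_M$.
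\end{proof}

\subsection{The Ado condition}
\begin{definition}
$G$ satisfies the \emph{Ado condition} if there is a Lie group $H$, a principal $H$-bundle $\pi\colon P\rightarrow M$, and an action of $G$ on $P$ along $\pi$ that commutes with $H$ and has discrete stabilizers.
\end{definition}

Discreteness of the stabilizers means that the infinitesimal action $\pi^*A\rightarrow TP$, $X\mapsto X_P$, is injective.

\begin{definition}
A \emph{development} of $G$ is a morphism $\theta\colon G\rightarrow H$ to a unimodular Lie group such that $(s,\theta)\colon G\rightarrow M\times H$ is a local diffeomorphism.
\end{definition}

By inversion, $(r,\theta)$ is then a local diffeomorphism too. An \'etale groupoid has a development with $H$ trivial. The level sets of $\theta$ form an \'etalification, or flat Cartan connection, in the sense of \cite{Tang,Blaom,AC}.

\begin{proposition}\label{p:development}
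If $G$ satisfies the Ado condition, then $F^*G$ has a development for some surjective submersion $F\colon M'\rightarrow M$.
\end{proposition}
\begin{proof}
Extending the structure group to $H\ltimes\mathfrak{h}^*$, we may assume that $H$ is unimodular. Let $n$ be the rank of $A$. Cover $P$ by countably many open sets $U_i$ with maps $u_i\colon U_i\rightarrow\bR^n$ whose differentials are injective on the image of $\pi^*A$. Let $M'$ be the disjoint union of the $U_i$. We have a local diffeomorphism $j\colon M'\rightarrow P$ and a map $u\colon M'\rightarrow\bR^n$. Put $F=\pi\circ j$, and define a morphism $\theta\colon F^*G\rightarrow H\times\bR^n$ by
\[ \theta(y',g,y)=\big(h,\,u(y')-u(y)\big),\qquad\text{where}\quad g\cdot j(y)=j(y')\cdot h. \]

The tangent space to a source fiber of $F^*G$ at a unit consists of the pairs $(Z,X)\in TP\times A$ with $T\pi(Z)=\rho(X)$. It has dimension $\dim H+n$. If $T\theta(Z,X)=0$, then the first component gives $Z=X_P$ and the second gives $Tu(X_P)=0$, so $X=0$ and $Z=0$. Thus $T\theta$ is an isomorphism along the source fibers at the units. By right translation the same holds at every arrow.
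\end{proof}

\subsection{Differential forms}\label{s:forms}
From here to the end of Section \ref{s:reductions}, $G$ has a development $\theta\colon G\rightarrow H$. A Haar measure on $H$ pulls back to measures on the source and range fibers, which correspond under inversion. It also trivializes $\Lambda$, so that $\Psi^{-\infty}(G)=C_c^\infty(G)$.

The level sets of $\theta$ foliate $G$. Near an arrow $g$, the leaf through $g$ is a local bisection. It defines a germ of a diffeomorphism from $(M,s(g))$ to $(M,r(g))$, and these germs compose as the arrows do. Therefore $G$ acts on $TM$, on germs of forms and on jets of forms. We write $g_*$ for all of these actions.

For a smooth leafwise form $\omega$ on $G$, let $\omega[g]$ be the germ at $r(g)$ obtained by restricting $\omega$ to the leaf through $g$ and pushing forward by $r$. The compactly supported leafwise forms make up a differential graded algebra $\Omega(G)$, with
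\begin{equation}\label{e:product}
(\omega\eta)[g]=\int_{G^{r(g)}}\omega[k]\wedge k_*\big(\eta[k^{-1}g]\big)\,\d k,\qquad (\d\omega)[g]=\d(\omega[g]).
\end{equation}
The integral of germs makes sense because, in the local coordinates $(r,\theta)$, it is an integral over a fixed subset of $H$. In degree zero we recover the convolution algebra.

The fiber integrals
\[ (r_*\omega)_x=\int_{G^x}\omega[k]\,\d k,\qquad (s_*\omega)_x=\int_{G_x}k_*^{-1}\omega[k]\,\d k \]
are chain maps from $\Omega(G)$ to $\Omega_c(M)$. We define the \emph{Haefliger complex}
\[ \Omega_c(M/G)=\Omega_c(M)\big/(r_*-s_*)\Omega(G), \]
and denote its cohomology by $H_c(M/G)$. For \'etale $G$ this is the complex of \cite{Haefliger}, with no closure taken. In general $\Omega^0_c(M/G)=H_0(G)$.

Let $\omega\in\Omega(G)$, and let $\zeta$ be a smooth leafwise form with arbitrary support. Put $\zeta^\vee[k]=k_*(\zeta[k^{-1}])$. The products $\omega\zeta$ and $\zeta\omega$ are still defined by \eqref{e:product}. Substituting $k^{-1}$ for $k$ in the second gives
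\begin{equation}\label{e:commutator}
[\omega,\zeta]\big|_M=(r_*-s_*)(\omega\wedge\zeta^\vee).
\end{equation}
Since $M$ is open in $\theta^{-1}(1)$, restriction to $M$ commutes with $\d$. Hence it defines a graded trace
\[ \Tr\colon\Omega(G)\rightarrow\Omega_c(M/G) \]
which is a chain map.

\subsection{Actions}\label{s:actions}
Suppose $G$ acts on a fiber bundle $Y\rightarrow M$. The action groupoid $G\ltimes Y$ has the development $(g,y)\mapsto\theta(g)$. Its leaves are the preimages of the leaves of $G$. So its action on $TY$ preserves the vertical subbundle, acts there by the derivatives of the maps $Y_{s(g)}\rightarrow Y_{r(g)}$, and induces the original action on the quotient $TM$. If the fibers are even-dimensional and have an invariant orientation, then integration over them commutes with $r_*$ and $s_*$. It therefore gives a chain map
\[ \int_{Y/M}\colon\Omega_c\big(Y/(G\ltimes Y)\big)\rightarrow\Omega_c(M/G). \]

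\section{The Chern character}\label{s:chern}
We recall the algebraic Chern character and name the property that we want to prove. See \cite{Karoubi,ConnesBook} for Chern--Weil theory in differential graded algebras.

Forms on $M$ act on $\Omega(G)$ by $(\alpha\omega)[g]=\alpha\wedge\omega[g]$ and $(\omega\alpha)[g]=\omega[g]\wedge g_*\alpha$. This makes
\[ \Omega^\flat(G)=\Omega(M)\oplus\Omega(G) \]
a unital differential graded algebra. Extend $\Tr$ by zero on $\Omega(M)$. The extension is still a graded trace, since $[\alpha,\omega]|_M=0$. On matrices we compose it with the matrix trace $\tr$.

For an idempotent matrix $e$ over the degree zero part of $\Omega^\flat(G)$, the form $\Tr(e(\d e)^{2m})$ is closed. The class
\[ \ch_m(e)=\frac{1}{(2\pi\i)^m\,m!}\big[\Tr\big(e(\d e)^{2m}\big)\big]\in H_c^{2m}(M/G) \]
depends only on the K-theory class of $e$, and is additive for orthogonal idempotents. In particular we obtain homomorphisms $\ch_m$ on $K_0(C_c^\infty(G))$, and $\ch_0=\Tr$.

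We shall also use the Chern--Simons formula. If $\alpha$ is a matrix of degree one elements in a differential graded algebra, then modulo graded commutators
\begin{equation}\label{e:cs}
(\d\alpha+\alpha^2)^{m+1}\equiv\d\cs_m(\alpha),\qquad \cs_m(\alpha)=(m+1)\int_0^1\alpha\,(v\,\d\alpha+v^2\alpha^2)^m\,\d v.
\end{equation}

\begin{definition}
An \emph{analytic Chern character} for $G$ is a sequence of homomorphisms $\Ch_m\colon K_0(C^*_r(G))\rightarrow H^{2m}_c(M/G)$, $m\ge0$, such that $\Ch_m\circ\,\iota=\ch_m$.
\end{definition}

One cannot obtain $\Ch_m$ simply by enlarging $C_c^\infty(G)$ to a holomorphically closed algebra of smooth kernels. There may be no such algebra.

\begin{example}\label{ex:nonsmooth}
Let $G=\bZ\ltimes S^1$, where the generator $\varphi$ satisfies $\varphi(x)=2x$ for $|x|\le1$ in some coordinate. Let $u$ be the unitary with $ufu^{-1}=f\circ\varphi$. Take a smooth $f\ge0$ with $f(0)=0$ and $f(1)=1$. For $0<\varepsilon<1$, the restriction of $(1-\varepsilon u)^{-1}f(1-\varepsilon u^{-1})^{-1}$ to the units is $\sum_{j\ge0}\varepsilon^{2j}f\circ\varphi^j$. This function vanishes at $0$ and is at least $\varepsilon^{2j}$ at $2^{-j}$. It is not differentiable if $\varepsilon^2>1/2$.
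\end{example}

\section{Triangular groupoids}\label{s:triangular}
In this section we construct an analytic Chern character when the transverse expansion seen in Example \ref{ex:nonsmooth} is absent. The relevant condition is a version of Connes' notion of an almost isometric action \cite{ConnesTFC}.

\begin{definition}
A complex representation of $G$ is \emph{triangular} if it has a finite filtration by invariant subbundles whose successive quotients carry invariant Hermitian metrics. We call $G$ \emph{triangular} if $T_\bC M$ is.
\end{definition}

Triangular representations are closed under extensions, duals, conjugates, tensor products, and symmetric and exterior powers. Throughout this section $G$ is triangular.

\subsection{The jet representation}
Fix $N\ge0$, and let $J\rightarrow M$ be the bundle of $N$-jets of differential forms. It is an equivariant bundle of algebras. Let $I\subset J$ be the nilpotent ideal of jets whose degree zero component vanishes at the base point. Equivariantly,
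\[ I^a/I^{a+1}\simeq\bigoplus_{i\le\min(a,N)}\mathrm{Sym}^iT^*_\bC M\otimes\wedge^{a-i}T^*_\bC M. \]
These representations are triangular. So the $I$-adic filtration refines to an invariant filtration $J=J^0\supset\cdots\supset J^{l+1}=0$ whose quotients have invariant metrics, and which satisfies
\begin{equation}\label{e:nilpotent}
I\cdot J^i\subset J^{i+1}.
\end{equation}
Choose a smooth splitting of this filtration, and give $J$ the direct sum metric.

For $\omega\in\Omega(G)$, let $j\omega(g)\in J_{r(g)}$ be the jet of $\omega[g]$. Define an operator on $L^2(G_x,r^*J)$ by
\[ (\pi_x(\omega)\xi)(g)=\int_{G^{r(g)}}j\omega(k)\cdot k_*\xi(k^{-1}g)\,\d k. \]
Taking jets in \eqref{e:product} gives
\begin{equation}\label{e:jetproduct}
j(\omega\eta)|_{G_x}=\pi_x(\omega)\big(j\eta|_{G_x}\big),\qquad \pi_x(\omega\eta)=\pi_x(\omega)\pi_x(\eta).
\end{equation}
Consider the four quantities
\begin{align*}
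\|\omega\|_\op&=\sup_x\|\pi_x(\omega)\|, & \|\omega\|_\col&=\sup_x\big\|j\omega|_{G_x}\big\|_{L^2},\\
\|\omega\|_\row&=\sup_g\sup_{\|\xi\|\le1}\big|(\pi_{s(g)}(\omega)\xi)(g)\big|, & \|\omega\|_\infty&=\sup_g|j\omega(g)|.
\end{align*}
The norm of the linear map $j\omega(k)\cdot k_*$ is a continuous, compactly supported function of $k$. So all four are finite, by the Schur test and the Cauchy--Schwarz inequality. Let $|\omega|_N$ be their maximum. By \eqref{e:jetproduct},
\begin{align*}
\|\omega\eta\|_\op&\le\|\omega\|_\op\|\eta\|_\op, & \|\omega\eta\|_\col&\le\|\omega\|_\op\|\eta\|_\col,\\
\|\omega\eta\|_\row&\le\|\omega\|_\row\|\eta\|_\op, & \|\omega\eta\|_\infty&\le\|\omega\|_\row\|\eta\|_\col.
\end{align*}
Consequently
\begin{equation}\label{e:sandwich}
|\omega\eta|_N\le|\omega|_N|\eta|_N,\qquad |\omega\eta\zeta|_N\le|\omega|_N\,\|\eta\|_\op\,|\zeta|_N.
\end{equation}

Jets control the derivatives along the leaves of $\theta$. We also need derivatives along the source fibers. In the coordinates $(s,\theta)$, a leafwise form is a family of forms on $M$ parametrized by an open subset of $H$. A right-invariant differential operator $X$ on $H$ acts by differentiating in the parameter. This action commutes with $\d$ and with right translations, so $X(\omega\eta)=(X\omega)\eta$. Define
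\[ \|\omega\|_N=\sum_X\sum_i\big(|X\omega_i|_N+|X\d\omega_i|_N\big). \]
Here the $\omega_i$ are the homogeneous components of $\omega$, and $X$ runs over the monomials of degree at most $N$ in a basis of $\mathfrak h$, including $X=1$. By \eqref{e:sandwich} and the Leibniz rule, $\|\cdot\|_N$ is submultiplicative. All of this applies equally to matrices.

\begin{proposition}\label{p:radius}
Let $b$ be a matrix over $C_c^\infty(G)$ and let $\varepsilon>\|b\|_r$. For each $N$ there is a constant $C$ such that $\|b^L\|_N\le C\varepsilon^L$ for all $L\ge1$.
\end{proposition}
\begin{proof}
The difference $jb(k)-b(k)$ has entries in $I$. By \eqref{e:nilpotent}, the operator $\pi_x(b)$ is therefore block triangular, and its diagonal block on $J^i/J^{i+1}$ is
\[ \xi\mapsto\int b(k)\,k_*\xi(k^{-1}g)\,\d k. \]
The substitution $\xi(g)=g_*\xi'(g)$ is unitary, because the metric on this quotient is invariant. It turns the block into $\lambda_x(b)\otimes1$. So the diagonal part of $\pi_x(b)$ has norm at most $\|b\|_r$. The strictly triangular part has norm bounded by a constant $B$ independent of $x$. A product in which the latter occurs more than $l$ times is zero. Hence, for $L\ge l$,
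\[ \|b^L\|_\op\le\sum_{i=0}^l\binom Li B^i\|b\|_r^{L-i}. \]

Choose $\varepsilon'$ with $\|b\|_r<\varepsilon'<\varepsilon$. By \eqref{e:sandwich},
\[ |X(b^L)|_N\le|Xb|_N\,\|b^{L-2}\|_\op\,|b|_N=O(\varepsilon'^L). \]
Since $\d(b^L)=\sum_ib^i(\d b)b^{L-1-i}$, it follows that $|X\d(b^L)|_N=O(L\varepsilon'^L)$.
\end{proof}

\subsection{Functional calculus}
For a relatively compact open set $U\subset M$, consider the forms in $\Omega(G)$ supported in $r^{-1}(U)\cap s^{-1}(U)$. Let $\B_U$ be their completion in the norms $\|\cdot\|_N$, $N\ge0$. It is a Fr\'echet differential graded algebra. These norms control all derivatives on compact subsets of $G$. So $\B_U$ maps continuously to the smooth leafwise forms on $G$, and restriction to $M$ gives smooth forms supported in $\overline U$. We obtain a chain map $\Tr\colon\B_U\rightarrow\Omega_c(M/G)$, which we extend by zero to the scalars in the unitization $\B_U^+$.

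The Haefliger complex need not be Hausdorff, so continuity does not show that $\Tr$ is a trace on $\B_U$. The identity \eqref{e:commutator} does pass to the limit in $\zeta$, however. Thus
\begin{equation}\label{e:partialtrace}
\Tr[\omega,\zeta]=0\qquad\text{if $\zeta\in\B_U$ and $\omega\in\Omega(G)$ is supported in $r^{-1}(U)\cap s^{-1}(U)$}.
\end{equation}
This turns out to be enough.

Let $p$ be a scalar idempotent matrix. A matrix $a$ such that $a-p$ has entries in $C_c^\infty(G)$ will be called \emph{admissible} if $b=a-a^2$ satisfies $\|b\|_r<1/4$. Choose $U$ large enough for the support of $a-p$, and choose $\varepsilon$ with $\|b\|_r<\varepsilon<1/4$. For $|z-z^2|\ge\varepsilon$, Proposition \ref{p:radius} shows that
\[ (z-a)^{-1}=(z+a-1)(z^2-z+b)^{-1} \]
is given by a convergent geometric series over $\B_U^+$. The set $|z-z^2|=\varepsilon$ consists of two simple closed curves, one around $0$ and one around $1$. Integrating over the second gives the Riesz idempotent
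\[ e(a)=\frac1{2\pi\i}\oint(z-a)^{-1}\,\d z. \]
It has scalar part $p$, and $e(a)=a$ if $a$ is idempotent. The Haefliger form
\[ c_m(a)=\Tr\big(e(a)(\d e(a))^{2m}\big) \]
does not depend on $U$ or $\varepsilon$.

\begin{lemma}\label{l:closed}
The form $c_m(a)$ is closed. If the line segment from $a_0$ to $a_1$ consists of admissible matrices with scalar part $p$, then $c_m(a_0)$ and $c_m(a_1)$ are cohomologous.
\end{lemma}
\begin{proof}
Write $e=e(a)$ and $\zeta=(2e-1)(\d e)^{2m+1}$. From $e\,\d e=\d e\,(1-e)$ we get $(\d e)^{2m+1}=[e,\zeta]$. The resolvent identity
\[ [(z-a)^{-1},\zeta]=[a,(z-a)^{-1}\zeta(z-a)^{-1}] \]
then gives
\[ (\d e)^{2m+1}=[a,\zeta'],\qquad \zeta'=\frac1{2\pi\i}\oint(z-a)^{-1}\zeta(z-a)^{-1}\,\d z. \]
The matrix trace of $[p,\zeta']$ vanishes, and $a-p$ is compactly supported. By \eqref{e:partialtrace}, $\d c_m(a)=\Tr[a,\zeta']=0$.

For the second statement, view the segment $(a_v)$ as a single admissible matrix $\tilde a$ for the triangular groupoid $G\times[0,1]\rightrightarrows M\times[0,1]$. The boundary plays no role in the arguments above. So $c_m(\tilde a)$ is closed, and it restricts to $c_m(a_0)$ and $c_m(a_1)$ at the two ends. Integration over $[0,1]$ commutes with $r_*$ and $s_*$. By Stokes' theorem, applying it to $c_m(\tilde a)$ gives a primitive for $c_m(a_1)-c_m(a_0)$.
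\end{proof}

\begin{theorem}\label{t:triangular}
A triangular groupoid has an analytic Chern character.
\end{theorem}
\begin{proof}
Let $e$ be an idempotent over $C^*_r(G)^+$ with scalar part $p$. Among the matrices with scalar part $p$, choose an open ball around $e$ on which $\|a-a^2\|_r<1/4$. It contains an admissible matrix $a$. Put
\[ \Ch_m(e)=\frac{1}{(2\pi\i)^m\,m!}\,[c_m(a)]. \]
Balls are convex, so by Lemma \ref{l:closed} this class is independent of the choices and locally constant in $e$. It is additive under direct sums, vanishes on scalar idempotents, and is invariant under conjugation by scalar matrices. Hence it defines a homomorphism on $K_0(C^*_r(G))$. If $e-p$ has entries in $C_c^\infty(G)$, we may take $a=e$, and then $\Ch_m(e)=\ch_m(e)$.
\end{proof}

\section{Wiener--Hopf extensions and flag bundles}\label{s:reductions}
We describe two kinds of $G$-space $Y$ for which an analytic Chern character descends from $G\ltimes Y$ to $G$. In both cases we construct maps in K-theory that are defined for the smooth algebras and for the $C^*$-algebras, and we compute their effect on $\ch$. The groupoid $G$ has a development but is no longer assumed to be triangular.

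\subsection{Real cocycles}
Let $c\colon G\rightarrow\bR$ be a morphism. Let $G_c$ be the action groupoid for the action
\[ g\cdot(s(g),\sigma,t)=(r(g),\sigma,t+c(g)) \]
on $M\times\bR^2$. The next proof is an explicit instance of the compatibility of cyclic cocycles with boundary maps and with the Connes--Thom map; compare \cite{ENN,Nistor}.

\begin{proposition}\label{p:wienerhopf}
If $G_c$ has an analytic Chern character, then so does $G$.
\end{proposition}
\begin{proof}
Let $G_1=G\times\bR\rightrightarrows M\times\bR$, with coordinate $\sigma$ on $\bR$. Write $I_t$ for contraction with $\partial_t$ followed by integration in $t$, and define $I_\sigma$ similarly.

\emph{The Toeplitz algebra.} Let $\T$ consist of the leafwise forms $\omega$ on $G_c$ that are supported over a compact subset of $G_1$, vanish for $t\ll0$, and agree for $t\gg0$ with the pullback of a form $\ev(\omega)\in\Omega(G_1)$. Since $c$ is bounded on compact sets, it does not matter whether $t$ is evaluated at the source or the range. Thus $\T$ is a differential graded algebra, and there is an exact sequence
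\[ 0\rightarrow\Omega(G_c)\rightarrow\T\xrightarrow{\ \ev\ }\Omega(G_1)\rightarrow0. \]
The contraction of $\omega\in\T$ with $\partial_t$ has compact support. So $I_t\colon\T\rightarrow\Omega(G_1)$ is defined, and $\d I_t+I_t\d=\ev$ by Cartan's formula. Put $T=\Tr\circ I_t$. Then
\begin{equation}\label{e:stokes}
T(\d\omega)=\Tr(\ev\omega)-\d T(\omega).
\end{equation}
Formula \eqref{e:commutator} holds for $\omega,\zeta\in\T$, with $\omega\wedge\zeta^\vee\in\T$. As $I_t$ commutes with $r_*$ and $s_*$, it follows that $T$ is a graded trace.

\emph{The map in K-theory.} Choose a smooth map $z\colon\bR\rightarrow U(1)$ of winding number one, with $z(\sigma)=1$ for $|\sigma|$ large. For an idempotent $e$ over $C_c^\infty(G)^+$ with scalar part $p$, set
\[ u=1+(z-1)e,\qquad u_0=1+(z-1)p,\qquad w=uu_0^{-1}. \]
Then $w$ is invertible, and $w-1$ has entries in $C_c^\infty(G_1)$. Writing $\mathrm{diag}(w,w^{-1})$ as a product of elementary matrices, lift it to an invertible matrix $W$ of degree zero over $\T^+$. Let $p'=\mathrm{diag}(1,0)$ and $e'=Wp'W^{-1}$. Then $\ev(e')=p'$, so $e'-p'$ has entries in $C_c^\infty(G_c)$.

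This construction extends to the $C^*$-algebras. The source fibers of $G_c$ project diffeomorphically onto those of $G_1$. So pullback gives a $*$-homomorphism $\mu$ from $C^*_r(G_1)=C_0(\bR,C^*_r(G))$ to the multiplier algebra of $C^*_r(G_c)$. Let $\chi(t)$ be a smooth real function equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For $a\in C_c^\infty(G_1)$, both $[\chi,\mu(a)]$ and $(\chi^2-\chi)\mu(a)$ lie in $C_c^\infty(G_c)$. Hence $a\mapsto\chi\mu(a)$ is a $*$-homomorphism from $C^*_r(G_1)$ to the corona algebra $\mathcal Q$ of $C^*_r(G_c)$. Composing with the Bott map and the index map gives
\[ \Theta\colon K_0(C^*_r(G))\rightarrow K_1(C^*_r(G_1))\rightarrow K_1(\mathcal Q)\rightarrow K_0(C^*_r(G_c)). \]
The matrix $W$ is an invertible multiplier lifting the image of $\mathrm{diag}(w,w^{-1})$ in $\mathcal Q$. By the definition of the index map,
\begin{equation}\label{e:Theta}
\Theta\big(\iota([e]-[p])\big)=\iota([e']-[p']).
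\end{equation}

\emph{The Chern character of $e'$.} Let $\alpha=p'W^{-1}\d W\,p'$. A direct calculation gives $e'(\d e')^2=W(\d\alpha+\alpha^2)W^{-1}$. Moreover $\ev(\alpha)=w^{-1}\d w$, which satisfies $\d(w^{-1}\d w)=-(w^{-1}\d w)^2$. By \eqref{e:cs} and \eqref{e:stokes}, modulo exact forms,
\begin{equation}\label{e:firststep}
T\big(e'(\d e')^{2m+2}\big)\equiv\Tr\cs_m(w^{-1}\d w)=(-1)^m\frac{(m+1)!\,m!}{(2m+1)!}\Tr\big((w^{-1}\d w)^{2m+1}\big).
\end{equation}
Next,
\[ u_0^{-1}(w^{-1}\d w)u_0=z^{-1}\d z\,(e-p)+(z-1)u^{-1}\d e. \]
Using $u^{-1}=z^{-1}e+(1-e)$ and $e\,\d e=\d e\,(1-e)$, one finds $(u^{-1}\d e)^2=z^{-1}(\d e)^2$. Only the terms containing $\d z$ exactly once contribute to $I_\sigma$. Therefore
\begin{align*}
I_\sigma\Tr\big((w^{-1}\d w)^{2m+1}\big)&=(2m+1)\oint\frac{(z-1)^{2m}}{z^{m}}\frac{\d z}{z}\cdot\Tr\big((e-p)(\d e)^{2m}\big)\\
&=2\pi\i\,(-1)^m\frac{(2m+1)!}{m!\,m!}\Tr\big((e-p)(\d e)^{2m}\big).
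\end{align*}
The term $\Tr(p(\d e)^{2m})$ is zero for $m=0$ and exact for $m>0$. Combining this with \eqref{e:firststep},
\[ I_\sigma I_t\ch_{m+1}(e')=\ch_m(e). \]
By \eqref{e:Theta}, the maps $I_\sigma I_t\circ\Ch_{m+1}\circ\,\Theta$ form an analytic Chern character for $G$.
\end{proof}

\subsection{Flags}
Let $q=\dim M$, and let $Y\rightarrow M$ be the bundle of complete flags in $T_\bC M$. Its fibers are compact complex manifolds of dimension $\ell=q(q-1)/2$, and $G$ acts on them holomorphically. Write $G'=G\ltimes Y$.

\begin{proposition}\label{p:flags}
If $G'$ has an analytic Chern character, then so does $G$.
\end{proposition}
\begin{proof}
If $\ell=0$ then $Y=M$, so assume $\ell>0$. Since the fibers are compact, pullback embeds $\Omega(G)$ in $\Omega(G')$ as a differential graded algebra.

\emph{Twisting by a line bundle.} Let $L\rightarrow Y$ be the fiberwise anticanonical bundle, and choose a Hermitian metric on it. Each arrow of $G'$ defines a linear map between fibers of $L$. Dividing each of these maps by its norm gives a new action of $G'$ on $L$, which is unitary. We use this action from now on.

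Choose an isometric embedding $v$ of $L$ in a trivial bundle. Let $\nabla=v^*\circ\d\circ v$ be the induced connection, with curvature $R\in\Omega^2(Y)$. The anticanonical bundle of a flag manifold is ample, so
\[ \varrho=\int_{Y_x}R^\ell \]
is a non-zero constant. The action is a non-vanishing section $\mathsf a$ of $\Hom(s^*L,r^*L)$ over $G'$. Define a leafwise $1$-form $\psi$ on $G'$ by $\nabla\mathsf a=\psi\otimes\mathsf a$.

For an integer $\nu\ge0$, put $v_\nu=v^{\otimes\nu}$ and $\mathsf p_\nu=v_\nu v_\nu^*$. Define a map $\Phi_\nu$ from $\Omega^\flat(G')$ to matrices over $\Omega^\flat(G')$ by
\[ \Phi_\nu(\omega)=\omega\cdot(r^*v_\nu)\,\mathsf a^{\otimes\nu}\,(s^*v_\nu^*),\qquad \Phi_\nu(\alpha)=\alpha\,\mathsf p_\nu, \]
for $\omega\in\Omega(G')$ and $\alpha\in\Omega(Y)$, the products being pointwise. This is an algebra homomorphism, and it preserves $\Tr$. By the definitions of $\psi$ and $R$,
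\begin{equation}\label{e:twist}
\mathsf p_\nu\,\d\Phi_\nu(\omega)\,\mathsf p_\nu=\Phi_\nu(\d\omega+\nu\,\psi\wedge\omega),\qquad \mathsf p_\nu(\d\mathsf p_\nu)^2=\Phi_\nu(\nu R).
\end{equation}

For $a\in C_c^\infty(G)$ and $y\in Y_x$, the operator $\lambda_y(\Phi_\nu(a))$ is unitarily equivalent to $\lambda_x(a)\oplus0$, because $\mathsf a$ is unitary. So $\Phi_\nu$ induces maps
\[ K_0(C_c^\infty(G))\rightarrow K_0(C_c^\infty(G')),\qquad K_0(C^*_r(G))\rightarrow K_0(C^*_r(G')), \]
which commute with $\iota$. We denote both by $\Phi_{\nu*}$.

\emph{A polynomial in $\nu$.} Let $\mathsf x=[e]-[p]\in K_0(C_c^\infty(G))$ and $e_\nu=\Phi_\nu(e)$. The class $\Phi_{\nu*}\mathsf x$ is represented by the idempotent $e_\nu+p\otimes(1-\mathsf p_\nu)$. This is an orthogonal sum whose second term lies over $\Omega(Y)$, where $\Tr$ vanishes. Hence $\ch(\Phi_{\nu*}\mathsf x)=\ch(e_\nu)$. Since $e_\nu=\mathsf p_\nu e_\nu\mathsf p_\nu$, equation \eqref{e:twist} gives
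\begin{align*}
e_\nu(\d e_\nu)^2&=e_\nu(\mathsf p_\nu\,\d e_\nu\,\mathsf p_\nu)^2e_\nu+e_\nu(\d\mathsf p_\nu)^2e_\nu\\
&=\Phi_\nu\big(e(\d e+\nu\eta)^2e+\nu\,eRe\big),
\end{align*}
where $\eta=\psi\wedge(e-p)$. Thus $(2\pi\i)^{m+\ell}(m+\ell)!\int_{Y/M}\ch_{m+\ell}(\Phi_{\nu*}\mathsf x)$ is the class of
\[ Q(\nu)=\int_{Y/M}\Tr\Big(\big(e(\d e+\nu\eta)^2e+\nu\,eRe\big)^{m+\ell}\Big). \]
This is a polynomial in $\nu$ of degree at most $2(m+\ell)$, with coefficients in $\Omega^{2m}_c(M/G)$. We claim that its coefficient of $\nu^\ell$ is
\begin{equation}\label{e:coefficient}
\binom{m+\ell}{\ell}\,\varrho\,\Tr\big(e(\d e)^{2m}\big).
\end{equation}

Expand $Q(\nu)$ into words. A word with $i$ factors $R$ and $j$ factors $\eta$ carries the power $\nu^{i+j}$. Its other factors are pulled back from $G$, so its integral over the fibers vanishes unless $2i+j\ge2\ell$. If also $i+j=\ell$, then $i=\ell$ and $j=0$. So only the $\binom{m+\ell}{\ell}$ products of $m$ factors $e(\d e)^2e$ and $\ell$ factors $eRe$ contribute.

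Evaluate such a word along $Y_x$ using \eqref{e:product}. The result is a sum of integrals over strings of composable arrows of $G$. Each integrand is a form pulled back from $M$, multiplied by $g_{1*}R\wedge\cdots\wedge g_{\ell*}R$ for certain arrows $g_i\in G^x$. On $Y_x$, each $g_{i*}R$ is the curvature of a connection on $L|_{Y_x}$, and is therefore cohomologous to $R$. So the integral of their product over $Y_x$ equals $\varrho$, whatever the $g_i$ are. In other words, integration over the fiber deletes the factors $R$ from the word and multiplies it by $\varrho$. What remains of the word is $e(\d e)^{2m}$. This proves \eqref{e:coefficient}.

\emph{Conclusion.} By Lagrange interpolation there are rational numbers $t_0,\dots,t_{2(m+\ell)}$ such that $\sum_\nu t_\nu Q(\nu)$ is the coefficient of $\nu^\ell$, for every polynomial $Q$ of degree at most $2(m+\ell)$. By \eqref{e:coefficient},
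\[ \ch_m(\mathsf x)=\frac{(2\pi\i)^\ell\,\ell!}{\varrho}\sum_\nu t_\nu\int_{Y/M}\ch_{m+\ell}(\Phi_{\nu*}\mathsf x). \]
Replacing $\ch_{m+\ell}$ by $\Ch_{m+\ell}$ on the right defines an analytic Chern character for $G$.
\end{proof}

\section{The extension theorem}\label{s:proof}
We now combine Theorem \ref{t:triangular} with the two reductions. Theorem \ref{t:etaleintro} is the case $H=\{1\}$ of the following.

\begin{theorem}\label{t:development}
Every Lie groupoid with a development has an analytic Chern character.
\end{theorem}
\begin{proof}
Let $Y$ be the flag bundle and $G'=G\ltimes Y$. Let $L_1,\dots,L_q$ be the successive quotients of the tautological flag; they are representations of $G'$. The pullback of $T_\bC M$ to $Y$ has an invariant filtration with quotients $L_i$. The holomorphic tangent bundle along the fibers has one with quotients $\Hom(L_i,L_j)$, $i<j$. By Section \ref{s:actions}, $T_\bC Y$ therefore has an invariant filtration with quotients
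\begin{equation}\label{e:quotients}
L_i,\qquad\Hom(L_i,L_j),\qquad\overline{\Hom(L_i,L_j)}.
\end{equation}

Choose a Hermitian norm $|\cdot|_i$ on each $L_i$. Let $c_i(g)$ be the logarithm of the norm of $g$ acting on $L_i$. Since $L_i$ has rank one, $c_i\colon G'\rightarrow\bR$ is a morphism. Apply the construction of Proposition \ref{p:wienerhopf} successively to $c_1,\dots,c_q$. The result is a groupoid $G''$ over $Y\times\bR^{2q}$, which translates the coordinate $t_i$ by $c_i$. On the pullback of $L_i$, the norm $e^{-t_i}|\cdot|_i$ is $G''$-invariant. So the pullbacks of all the bundles \eqref{e:quotients} have invariant metrics. The vertical bundle of $Y\times\bR^{2q}\rightarrow Y$ is a trivial representation. Hence $G''$ is triangular.

By Theorem \ref{t:triangular}, $G''$ has an analytic Chern character. Applying Proposition \ref{p:wienerhopf} $q$ times gives one for $G'$, and Proposition \ref{p:flags} gives one for $G$.
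\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mainintro}]
Choose $F\colon M'\rightarrow M$ as in Proposition \ref{p:development}. By Theorem \ref{t:development}, $F^*G$ has an analytic Chern character. Its component $\Ch_0$ takes values in $H^0_c(M'/F^*G)\subset H_0(F^*G)$ and extends $\Tr$. With the notation of Lemma \ref{l:pullback}, the map
\[ \Tr_*=F_*\circ\Ch_0\circ\,\Phi_* \]
has the required property. A trace $\tau$ that factors through restriction to $M$ is a linear functional on $H_0(G)$, and we set $\tau_*=\tau\circ\Tr_*$.
\end{proof}

\begin{remark}
Both theorems hold for the maximal $C^*$-algebra as well, since it maps to the reduced one. We make no claim that the extensions are independent of choices outside the image of $\iota$.
\end{remark}

\section{The equivariant trace pairing}\label{s:equivariant}
In this short section we identify the quantity computed by the fixed-point formula of \cite{HLLS} as an invariant of the $C^*$-algebraic index.

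Let $G$ satisfy the Ado condition, with $M$ closed, and let $\tau$ be a continuous trace that factors through restriction to $M$. Let a compact Lie group $\K$ act on $G$ by bisections. Let $D$ be the $A$-Dirac operator of a $\K$-equivariant Hermitian Clifford module $E$. Embedding $E$ in a trivial bundle, we regard $\Psi^{-\infty}(G,E)$ as an algebra of matrices over $\Psi^{-\infty}(G)$. Each $\gamma\in\K$ is a unitary multiplier of this algebra.

Let $e_0$ be the projection onto $E^-$. An equivariant parametrix for $D^+$ gives an idempotent $e$ commuting with $\K$, such that $e-e_0\in\Psi^{-\infty}(G,E)$. The equivariant trace pairing of \cite[Section 3.3]{HLLS} is the smooth class function
\[ \pair{\tau}{\ind(D)}(\gamma)=\tau\big(\gamma(e-e_0)\big). \]
For an irreducible representation $V$ of $\K$ with character $\chi_V$, let
\[ \Pi_V=\dim V\int_\K\overline{\chi_V(\gamma)}\,\gamma\,\d\gamma \]
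be the isotypic projection. It is a multiplier of $\Psi^{-\infty}(G,E)$. The idempotents $\Pi_Ve$ and $\Pi_Ve_0$ differ by a smoothing operator, so they define a class $\ind_V(D)\in K_0(\Psi^{-\infty}(G))$. Its image $\Ind_V(D)$ under $\iota$ is the $C^*$-algebraic index of the $V$-isotypic part of $D$.

\begin{corollary}\label{c:equivariant}
Only finitely many of the classes $\Ind_V(D)$ are non-zero, and
\[ \pair{\tau}{\ind(D)}(\gamma)=\sum_V\frac{\tau_*(\Ind_V(D))}{\dim V}\,\chi_V(\gamma). \]
\end{corollary}
\begin{proof}
By continuity of $\tau$, the coefficient of $\chi_V$ in the Fourier expansion of the left hand side is
\[ \frac{\tau\big(\Pi_V(e-e_0)\big)}{\dim V}=\frac{\pair{\tau}{\ind_V(D)}}{\dim V}. \]
Theorem \ref{t:mainintro} identifies the numerator with $\tau_*(\Ind_V(D))$.

The map $\gamma\mapsto\gamma(e-e_0)$ is norm continuous. By the Peter--Weyl theorem, $\|\Pi_V(e-e_0)\|_r<1$ for all but finitely many $V$. For these $V$, the idempotent $\Pi_Ve$ is so close to the projection $\Pi_Ve_0$ that $\Ind_V(D)=0$.
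\end{proof}

In particular, if $D$ is invertible over $C^*_r(G)$, then the fixed-point expression in \cite[Theorem 1.1]{HLLS} vanishes for every $\gamma$ and every $\tau$.

\section{Examples}\label{s:examples}
Suppose $G$ has a morphism to a Lie group $H$ that is injective on the isotropy Lie algebras. Then the Ado condition holds with $P=M\times H$. This covers all action groupoids. It also covers the tangent groupoid of a manifold: embed the manifold in a Euclidean space and use $(x,y,t)\mapsto(x-y)/t$. If $G$ has a representation in which the isotropy Lie algebras act faithfully, we may take $P$ to be its frame bundle. A transitive groupoid acts freely on the principal bundle of which it is the gauge groupoid. We describe two further classes of examples, and then prove the vanishing theorem.

\subsection{Foliations and discrete groups}
Let $G$ be a Hausdorff groupoid integrating a foliation. Its isotropy groups are discrete, so the Ado condition holds with $P=M$. The reduction of $G$ to a complete transversal is \'etale, and its reduced $C^*$-algebra is Morita equivalent to $C^*_r(G)$. So Theorem \ref{t:etaleintro} gives a Chern character from the K-theory of the foliation $C^*$-algebra to Haefliger cohomology. The foliation need not be Riemannian, and need not have a transverse measure.

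Already for the class of the unit, the theorem is a statement about smooth dynamics.

\begin{corollary}
Let a countable group $\Gamma$ act by diffeomorphisms on a closed manifold $X$. Suppose that $[1]$ has finite order in $K_0(C(X)\rtimes_r\Gamma)$. Then
\[ 1=\sum_{i=1}^k(f_i-f_i\circ\gamma_i) \]
for some $\gamma_i\in\Gamma$ and $f_i\in C^\infty(X)$. In particular every invariant distribution has total mass zero.
\end{corollary}
\begin{proof}
The group $H_0(\Gamma\ltimes X)$ is a vector space, so $\Tr(1)=\Tr_*[1]=0$.
\end{proof}

\subsection{Normal crossing divisors}
Let $\mathcal Z$ be a simple normal crossing divisor in a closed manifold $M$. Let $G$ be a Hausdorff integration of the $b$-tangent bundle for which each $Z\in\mathcal Z$ is invariant. Invariance is automatic if $G$ is source-connected.

Let $x,x'$ be defining functions for $Z$ near $s(g)$ and $r(g)$. Then $x'\circ r$ and $x\circ s$ both define the hypersurface $r^{-1}(Z)=s^{-1}(Z)$ near $g$. So their quotient extends to a smooth non-vanishing function. These quotients give a representation of $G$ on the line bundle associated to $Z$; the composition law holds on a dense set, and hence everywhere.

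At a point lying on exactly the hypersurfaces $Z_i=\{x_i=0\}$, $1\le i\le k$, the isotropy Lie algebra is spanned by the $x_i\partial_{x_i}$. The element $x_i\partial_{x_i}$ acts by a non-zero scalar on the line bundle of $Z_i$, and by zero on the others. So the direct sum of these line bundles is faithful on the isotropy Lie algebras, and $G$ satisfies the Ado condition. The same argument applies in the presence of a foliation transverse to the divisor.

\begin{corollary}
The pairing with the principal value trace of \cite[Section 8.1]{HLLS} extends to $K_0(C^*_r(G))$.
\end{corollary}

\subsection{A vanishing theorem}
Assume the hypotheses of Theorem \ref{t:vanishingintro}. The orientation identifies $\Lambda$ with $\wedge^nA^*_\bC$.

\begin{lemma}\label{l:exact}
Every element of $\N(G)$ is $\d_A$-exact.
\end{lemma}
\begin{proof}
Since $G$ is source-connected, each arrow $g$ lies on a bisection $\gamma$ that is a finite product of exponentials of sections of $A$. Choose sections $X_1,\dots,X_n$ forming a basis at $r(g)$, and put $\gamma_v=\exp(\sum v_iX_i)\gamma$ for $v\in\bR^n$. The map $(v,x)\mapsto\gamma_vx$ gives coordinates near $g$. By a partition of unity it suffices to consider $r_*f-s_*f$ with $f$ supported in such a chart.

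There $f=\alpha_v\otimes|\d v|$ for a smooth compactly supported family $\alpha_v\in\Gamma(\Lambda)$, and
\[ r_*f-s_*f=\int(\gamma_{v*}\alpha_v-\alpha_v)\,\d v. \]
On top degree forms the Lie derivative along $X$ is $\d_A\circ i_X$. Integrating along the flows that make up $\gamma_v$ gives a primitive of the integrand depending smoothly on $v$.
\end{proof}

\begin{lemma}\label{l:localindex}
The class $\Tr(\ind(D))\in H_0(G)$ has a representative that differs from
\[ \mathcal I=(2\pi\i)^{-n/2}\big(\Ahat(A)\,\mathbf{ch}(E/S)\big)_{[n]} \]
by a $\d_A$-exact form.
\end{lemma}
\begin{proof}
We use the asymptotic heat kernel $K_t\in\Psi^{-\infty}(G,E)$ constructed in \cite[Section 4]{HLLS}. It has the following properties.
\begin{enumerate}[(a)]
\item $K_t$ is supported in a tubular neighborhood of $M$. There it equals $(4\pi t)^{-n/2}e^{-|X|^2/4t}$ times a section that is smooth up to $t=0$. Along $M$, the Taylor coefficients of this section in $t$ are the heat coefficients of the source fibers.
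\item $P_t=D\int_0^tK_v\,\d v$ is a parametrix for $D$. Both $Q_t=1-P_tD$ and $R_t=1-DP_t$ differ from $K_t$ by smooth kernels that tend to zero in $C^\infty$ as $t\rightarrow0^+$.
\end{enumerate}
Put $S_t=\tr(Q_t^+)|_M-\tr(R_t^-)|_M$. By (a), (b) and the local index theorem \cite[Theorem 4.1]{BGV} on the source fibers, $S_t\rightarrow\mathcal I$ as $t\rightarrow0^+$.

By the definition of the index, $\Tr(\ind(D))=\Tr((Q_1^+)^2)-\Tr((R_1^-)^2)$. With $k=D^+Q_1^+$ we have
\[ Q_1^+-(Q_1^+)^2=P_1^-k,\qquad R_1^--(R_1^-)^2=kP_1^-. \]
By the Dixmier--Malliavin theorem for Lie groupoids, the smoothing operator $k$ is a finite sum of products of two smoothing operators. Hence $\Tr(P_1^-k)=\Tr(kP_1^-)$, as in \cite[Section 3.3]{HLLS}. So $S_1$ represents $\Tr(\ind(D))$.

Let $k_t=D^-K_t^-$. Differentiating in $t$ and using the compatibility of the connection with the Clifford action,
\[ \partial_tS_t=\tr(D^+k_t)|_M-\tr(k_tD^+)|_M=\d_A\beta_t. \]
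Here $\beta_t$ is the contraction of the volume form of $A$ with $\sum_i\tr(c(e^i)k_t|_M)\,e_i$, for a local frame $e_i$ of $A$ with dual frame $e^i$. The first derivatives of the Gaussian vanish along $M$. So (a) gives
\[ \beta_t=\sum_{j=1}^{n/2}t^{-j}\beta^{(j)}+\beta'_t, \]
with $\beta'_t$ smooth on $[0,1]\times M$. Since $S_t$ is bounded as $t\rightarrow0^+$, each $\d_A\beta^{(j)}$ vanishes. Therefore $S_1-\mathcal I=\d_A\int_0^1\beta'_t\,\d t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vanishingintro}]
If $\Ind(D)=0$, then $\Tr(\ind(D))=0$ by Theorem \ref{t:mainintro}. Lemmas \ref{l:exact} and \ref{l:localindex} then show that $\mathcal I$ is $\d_A$-exact.

Suppose that $A$ is spin with scalar curvature $\kappa>0$, and let $D$ be the spin Dirac operator. The source fibers are complete, and the Lichnerowicz formula gives $D^2\ge\frac14\min_M\kappa$ on each of them. Hence $D$ is invertible as a regular operator over $C^*_r(G)$ (cf.\ \cite{Vassout}), and $\Ind(D)=0$.
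\end{proof}

For a foliation, the conclusion is that the top leafwise $\Ahat$ form has a leafwise primitive that is smooth on all of $M$. This does not follow formally from vanishing in reduced cohomology, because the leafwise differential need not have closed range.

\end{document}
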